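# Invariant subspaces of arbitrary index and unions of zero sets in $\ell^p_A$, $1<p<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for $1<p<2$ the unilateral shift on $\ell^p$ has invariant subspaces of every index. This settles the case left open by the 2002 theorem of Abakumov and Borichev. For every $p\in(1,\infty)\setminus\{2\}$ we show that every operator on $\ell^p$ of spectral radius less than one is similar to a subquotient of the shift. For the same $p$, the union of any two level sets of a generic function in $\ell^p_A$ is a uniqueness set. In particular, zero sets are not closed under unions when $1<p<2$.

## 1. Introduction

Let $\ell^p_A$ be the space of analytic functions $f=\sum_{n\ge0}\hat f(n)z^n$ on the unit disk $\mathbb D$ with $\|f\|_p=(\sum|\hat f(n)|^p)^{1/p}<\infty$. Let $Sf=zf$ be the shift.

An *invariant subspace* is a closed subspace $M$ with $SM\subset M$, and its *index* is $\dim M/SM$. We write $[f_i:i\in I]$ for the invariant subspace generated by the $f_i$. A sequence in $\mathbb D$ is a *zero set* if some nonzero function in $\ell^p_A$ vanishes on it, with multiplicities. Otherwise it is a *uniqueness set*.

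### Known results

Consider three statements.

1. Every nonzero invariant subspace has index one.
2. Any two nonzero invariant subspaces have nonzero intersection.
3. The union of two zero sets is a zero set.

All three hold for $p=2$, by the theorems of Beurling and Blaschke. They also hold for $p=1$, where the space is a Banach algebra (see [Ri]).

All three fail for $p>2$. This is due to Abakumov and Borichev [AB] for (1), to Abakumov for (2) (see [ACP, §1]), and to Abakumov, Chalendar and Poltoratski [ACP] for (3).

For $1<p<2$ the space lies between $\ell^1_A$ and $H^2$, and much less is known. Cheng, Mashreghi and Ross [CMR] characterized its zero sets through extremal functions modeled on Beurling's inner functions. Cheng and Dragas [CD] showed that the Blaschke condition is not sufficient. In [ACP] it is shown that a zero set need not be the full set of zeros of any function in the space.

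The index problem (1) for $1<p<2$ is recorded as open in [Bi, §1], and [ACP] treats (2) and (3) only for $p>2$. To my knowledge, all three statements were undecided in this range.

### New results

**Theorem A.** *Let $1<p<2$ and $\varepsilon>0$. There are $\varphi_1,\varphi_2,\ldots\in\ell^p_A$, continuous on $\overline{\mathbb D}$, with $\|\varphi_i-1\|_p<\varepsilon$ and $\max_{\overline{\mathbb D}}|\varphi_i-1|<\varepsilon$, such that:*

*(a) $[\varphi_i:i\in I]$ has index $|I|$ for every finite $I\subset\mathbb N$, and infinite index for every infinite $I$;*

*(b) $[\varphi_i]\cap[\varphi_j]=\{0\}$ for $i\ne j$;*

*(c) no $\varphi_i$ is cyclic in $\ell^p_A$, and its two-sided translates $z^n\varphi_i$, $n\in\mathbb Z$, are not complete in $\ell^p(\mathbb Z)$.*

Lev and Olevskii [LO] proved that cyclicity in $\ell^p(\mathbb Z)$, $1<p<2$, is not determined by the zeros of the Fourier transform, even for vectors in $\ell^1$. An $\ell^1$ vector whose transform has no zeros is nevertheless cyclic, by Wiener's lemma. Part (c) gives a noncyclic vector whose transform is continuous and has no zeros.

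**Theorem B.** *Let $1<p<\infty$, $p\ne2$. Let $Y$ be a quotient of a closed subspace of $\ell^p$, and let $T$ be a bounded operator on $Y$ with spectral radius less than $1$. Then there are invariant subspaces $N\subset M\subset\ell^p_A$ such that the operator induced by $S$ on $M/N$ is similar to $T$.*

The condition on $Y$ is necessary up to isomorphism. By rescaling, the invariant subspace lattice of *every* operator on $\ell^p$ occurs as an interval in the lattice of the shift.

Say that $g$ is *divisible* by $F$ if $g=FQ$ with $Q$ analytic in $\mathbb D$.

**Theorem C.** *Let $1<p<\infty$, $p\ne2$. For every $f$ in a dense $G_\delta$ subset of $\ell^p_A$ and all $a,b\in\mathbb C$, no nonzero function in $\ell^p_A$ is divisible by $(f-a)(f-b)$.*

Such an $f$ is nonconstant. Its level sets therefore form a continuum of disjoint zero sets whose pairwise unions are uniqueness sets. The case $a=b$ shows that merely doubling the multiplicities can turn a zero set into a uniqueness set.

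**Corollary.** *For $1\le p<\infty$, each of the statements (1), (2), (3) holds if and only if $p=1$ or $p=2$.*

### Method

Theorems A and B come from solving the convolution equations $f_i*g_j=\delta_{ij}\delta_0$ with $f_i\in\ell^p$ and $g_j\in\ell^q$. Convolution equations were also the starting point of [AB]. Our successive approximations follow the scheme of S. Brown [Br] and of Apostol, Bercovici, Foias and Pearcy [ABFP].

The new ingredient is Lemma 1. It shows that for $p\neq2$ the sums $\sum_{j<L}z^{2^j}$ are bounded in the Figà-Talamanca–Herz space $A_p(\mathbb Z)$. For $p=2$ their norms grow like $\sqrt L$.

The proof of Theorem C is independent. It uses signed averages of Riesz products, an idea taken from [LO], where the averaging lemma is credited to Kahane.

## 2. Notation

From now on $1<p<\infty$, $p\ne2$, and $1/p+1/q=1$. We identify a sequence on $\mathbb Z$ with the formal series $x=\sum\hat x(n)z^n$, so that products are convolutions. The *spectrum* of $x$ is $\{n:\hat x(n)\ne0\}$.

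The symbol $\|x\|_r$ always means the $\ell^r$ norm of the coefficients, and $\|x\|_{\mathbb T}$ is the supremum on the unit circle. We write $\mathcal P$ for the polynomials and $\mathcal L$ for the Laurent polynomials.

If $x\in\ell^p(\mathbb Z)$ and $y\in\ell^q(\mathbb Z)$, then $xy$ is a bounded sequence, and $(wx)y=w(xy)$ for $w\in\mathcal L$. Let $\mathcal A=A_p(\mathbb Z)$ be the space of sums $a=\sum_kx_ky_k$ with $\sum_k\|x_k\|_p\|y_k\|_q<\infty$. Its norm is the infimum of this last sum over all representations. Clearly

$$\|a\|_\infty\le\|a\|_{\mathcal A}\le\|a\|_q,\qquad \|wa\|_{\mathcal A}\le\|w\|_1\|a\|_{\mathcal A}.\tag{2.1}$$

Suppose that $x,y\in\mathcal L$ each have spectrum within $N$ consecutive integers. Then $\|x(z)w(z^N)\|_r=\|x\|_r\|w\|_r$ for all $w$ and $r$, and likewise for $y$. Hence

$$\|x(z)y(z)a(z^N)\|_{\mathcal A}\le\|x\|_p\|y\|_q\|a\|_{\mathcal A}.\tag{2.2}$$

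Besides textbook facts, we use two published results.

* **Kahane [K].** There are polynomials $P_n=\sum_{j=0}^{n-1}c_{n,j}z^j$ with $|c_{n,j}|=1$ such that $n^{-1/2}|P_n|\to1$ uniformly on $\mathbb T$.
* **Mahler [M].** If $P$ is a polynomial of degree $D$, then $|\hat P(s)|\le\binom Ds\exp\int_{\mathbb T}\log|P|\,dm$. Here $m$ is normalized Lebesgue measure.

## 3. Solving convolution equations

**Lemma 1.** *There is $c=c(p)>0$ such that, for every $L\geq1$ and either choice of sign,*

$$\Big\|\sum_{0\le j<L}z^{\pm2^j}\Big\|_{\mathcal A}\le c^{-1},\qquad \Big\|\sum_{0\le i,j<L,\ i\ne j}z^{2^i-2^j}\Big\|_{\mathcal A}\le c^{-2}.$$

*Proof.* Let $K$ be the convex hull of the products $xy$ with $x\in\operatorname{span}(1,z)$, $y\in\operatorname{span}(1,z^{-1})$ and $\|x\|_p=\|y\|_q=1$.

Choose distinct $s,t>0$ with $s^p+t^p=1$. Put $\alpha=ts^{p-1}$ and $\beta=st^{p-1}$. Since $p\ne2$, we have $\alpha\ne\beta$. For $|\omega|=1$,

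$$(s+t\omega z)(s^{p-1}+t^{p-1}\bar\omega z^{-1})=1+\alpha\omega z+\beta\bar\omega z^{-1}.$$

By convexity, the right side lies in $K$ for all $|\omega|\le1$. Exchanging $s$ and $t$ shows that $1+\beta\omega'z+\alpha\bar\omega'z^{-1}\in K$ for $|\omega'|\le1$. The midpoint of these two elements is $1+\lambda z+\mu z^{-1}$ when

$$\omega=\frac{2(\alpha\lambda-\beta\bar\mu)}{\alpha^2-\beta^2},\qquad \omega'=\frac{2(\alpha\bar\mu-\beta\lambda)}{\alpha^2-\beta^2}.$$

Thus $1+\lambda z+\mu z^{-1}\in K$ for all complex $\lambda,\mu$ of modulus at most $c=|\alpha-\beta|/2$.

By (2.2), $\|k(z)a(z^2)\|_{\mathcal A}\le\|a\|_{\mathcal A}$ for $k\in K$. Induction on $L$ gives

$$\Big\|\prod_{0\le j<L}\big(1+\lambda z^{2^j}+\mu z^{-2^j}\big)\Big\|_{\mathcal A}\le1\qquad(|\lambda|,|\mu|\le c).$$

This product is an $\mathcal A$-valued polynomial in $(\lambda,\mu)$. Apply Cauchy's estimates to the coefficients of $\lambda$, $\mu$ and $\lambda\mu$. ∎

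To treat both ranges of $p$ together, put $|u|_*=\|u\|_{\mathbb T}$ if $p<2$, and $|u|_*=0$ if $p>2$.

**Lemma 2.** *Let $\|a\|_{\mathcal A}<r$ and $\eta>0$. There are $u\in\mathcal P$ and $v\in\mathcal L$ such that*

$$\|u\|_p^p\le r,\qquad\|v\|_q^q\le r,\qquad \|uv-a\|_{\mathcal A},\ \|u\|_{\mathcal A},\ \|v\|_{\mathcal A},\ |u|_*<\eta.\tag{3.1}$$

*Their spectra can be chosen to avoid any given finite set.*

*Proof.* Replacing $(u,v)$ by $(z^Nu,z^{-N}v)$ changes nothing in (3.1). This gives the last assertion and shows that it suffices to find $u,v\in\mathcal L$. Call a pair $(a,r)$ *admissible* if (3.1) can be achieved for every $\eta>0$.

*Step 1: $(xy,r)$ is admissible if $x,y\in\mathcal L$ and $\|x\|_p^p=\|y\|_q^q=r$.* Put

$$U_L=L^{-1/p}\sum_{0\le j<L}z^{2^j},\qquad V_L=L^{-1/q}\sum_{0\le j<L}z^{-2^j}.$$

Let $u=xU_L(z^N)$ and $v=yV_L(z^N)$, with $N$ as in (2.2). Then $\|u\|_p^p=\|v\|_q^q=r$. Lemma 1 and (2.2) give

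$$\|u\|_{\mathcal A}\le c^{-1}(r/L)^{1/p},\qquad\|v\|_{\mathcal A}\le c^{-1}(r/L)^{1/q},\qquad\|uv-xy\|_{\mathcal A}\le c^{-2}r/L.$$

Fix $L$, depending only on $p,r,\eta$, so that these three bounds are less than $\eta/2$. If $p>2$, this finishes the step.

If $p<2$, we also need $\|u\|_{\mathbb T}\le L^{1/q}\|x\|_{\mathbb T}$ to be small. We therefore apply the same construction, with the same $L$, to

$$x_n=n^{-1/p}x(z)P_n(z^{N_0}),\qquad y_n=n^{-1/q}y(z)\overline{P_n(z^{N_0})}\qquad(z\in\mathbb T),$$

where $N_0$ is large and fixed. These have the same norms as $x$ and $y$. Moreover $\|x_n\|_{\mathbb T}=O(n^{1/2-1/p})\to0$. Since $q>2$, (2.1) and (2.2) give

$$\|x_ny_n-xy\|_{\mathcal A}\le r\,\big\|n^{-1}|P_n|^2-1\big\|_2\to0.$$

Thus (3.1) holds for large $n$.

*Step 2: if $(a,r)$ and $(a',r')$ are admissible, so is $(a+a',r+r')$.* Choose $(u,v)$ for the first pair with tolerance $\eta/2$. Then choose $(u',v')$ for the second with tolerance $\eta'$, and with spectra disjoint from those of $u$ and $v$. We have $\|u+u'\|_p^p\le r+r'$ and $\|v+v'\|_q^q\le r+r'$. By (2.1),

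$$\|uv'+u'v\|_{\mathcal A}\le(\|u\|_1+\|v\|_1)\eta'.$$

So $(u+u',v+v')$ works when $\eta'$ is small.

*Step 3.* If $\|a\|_{\mathcal A}<r$, then $a$ is a limit in $\mathcal A$ of finite sums $\sum x_ky_k$ with $x_k,y_k\in\mathcal L$ and $\sum\|x_k\|_p\|y_k\|_q<r$. Rescale each pair so that $\|x_k\|_p^p=\|y_k\|_q^q=\|x_k\|_p\|y_k\|_q$, and apply Steps 1 and 2. ∎

Because $u$ and $v$ are small in $\mathcal A$, we can correct one equation of a system while hardly disturbing the others.

**Lemma 3.** *Let $x_i,y_j\in\mathcal L$ and $a_{ij}\in\mathcal A$ satisfy $\|a_{ij}-x_iy_j\|_{\mathcal A}<r$ for $1\le i,j\le n$. For every $\eta>0$ there are $x_i'\in x_i+\mathcal P$ and $y_j'\in\mathcal L$ with*

$$\|a_{ij}-x_i'y_j'\|_{\mathcal A}<\eta,\quad\|x_i'-x_i\|_p\le nr^{1/p},\quad\|y_j'-y_j\|_q\le nr^{1/q},\quad|x_i'-x_i|_*<\eta.$$

*Proof.* Let $e_{ij}=a_{ij}-x_iy_j$ be the initial errors. Go through the $n^2$ pairs $(i,j)$ in turn. At $(i,j)$, apply Lemma 2 to $e_{ij}$, and add the resulting $u$ and $v$ to the current $x_i$ and $y_j$.

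The product $x_iy_j$ changes by $uv+x_iv+uy_j$. Every other product changes by $x_kv$, by $uy_l$, or not at all. The current vectors lie in $\mathcal L$, so (2.1) applies. Choose the tolerance in Lemma 2 so small that the first change is within $\eta/n^2$ of $e_{ij}$ in $\mathcal A$, the other changes have $\mathcal A$-norm less than $\eta/n^2$, and $|u|_*<\eta/n$.

Each vector is modified $n$ times, and the estimates follow. ∎

**Remark.** Iterate Lemma 3 with $n=1$, starting from $x_1=y_1=0$, with rapidly decreasing tolerances. This shows that every $a\in A_p(\mathbb Z)$ is a *single* convolution $fg$ with $f\in\ell^p_A$, $g\in\ell^q(\mathbb Z)$ and $\|f\|_p\|g\|_q\le\|a\|_{\mathcal A}+\varepsilon$.

**Proposition 4.** *Let $b\in\mathbb C$. There are $h_i\in\ell^p_A$ and $g_j\in\ell^q(\mathbb Z)$, $i,j\ge1$, such that the functions $f_1=b+h_1$ and $f_i=h_i$ $(i\ge2)$ satisfy*

$$f_ig_j=\begin{cases}1,&i=j,\\0,&i\ne j.\end{cases}\tag{3.2}$$

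*For every finitely supported scalar sequence $\xi$,*

$$\Big\|\sum\xi_ih_i\Big\|_p\le3\|\xi\|_p,\qquad\Big\|\sum\xi_jg_j\Big\|_q\le3\|\xi\|_q.\tag{3.3}$$

*If $p<2$, each $h_i$ is continuous on $\overline{\mathbb D}$ and $|h_i|\le1$ there.*

For $p=2$, (3.2) is impossible, because the products are then pointwise products on $\mathbb T$.

*Proof.* Choose $r_n>0$ with $nr_n^{1/p}\le4^{-n}$ and $nr_n^{1/q}\le4^{-n}$. At stage $n$ we will have $x_1,\dots,x_n\in\mathcal P$ and $y_1,\dots,y_n\in\mathcal L$ with

$$\|\delta_{ij}-x_iy_j\|_{\mathcal A}<r_n\qquad(i,j\le n).$$

Each stage introduces a new pair $(u_n,v_n)$, obtained from Lemma 2 with $a=1$ and $r=2$. We require $|u_n|_*<1/2$, and that the spectra of $u_n,v_n$ avoid those of all earlier $u_i,v_i$.

At stage 1, put $x_1=b+u_1$ and $y_1=v_1$. The error $bv_1+u_1v_1-1$ has norm less than $r_1$ if the tolerance is small.

To pass from stage $n$ to stage $n+1$, first update the existing vectors by Lemma 3 with $\eta=r_{n+1}$. Then put $x_{n+1}=u_{n+1}$ and $y_{n+1}=v_{n+1}$. The new errors are $x_iv_{n+1}$, $u_{n+1}y_j$ and $u_{n+1}v_{n+1}-1$. By (2.1), they have norm less than $r_{n+1}$ if the tolerance is small.

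In this passage each existing $x_i$ moves by at most $4^{-n}$ in $\ell^p$, and each $y_j$ by at most $4^{-n}$ in $\ell^q$. Hence $x_i\to f_i$ and $y_j\to g_j$, and the limits satisfy (3.2). Moreover

$$\sum_i\|h_i-u_i\|_p\le\sum_nn4^{-n}<1,$$

and similarly $\sum_j\|g_j-v_j\|_q<1$. The $u_i$ have disjoint spectra and $\ell^p$ norms at most $2$. The same holds for the $v_j$ in $\ell^q$. This gives (3.3).

If $p<2$, the change of $x_i$ after stage $n$ has supremum less than $r_{n+1}\le4^{-n}$. So the convergence is uniform on $\overline{\mathbb D}$, and $|h_i|\le1/2+1/3$. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Apply Proposition 4 with $b=7/\varepsilon$, and put

$$\varphi_i=\frac{f_1+f_{i+1}}b=1+\frac{h_1+h_{i+1}}b,\qquad\psi_j=b\,g_{j+1}.$$

The required bounds on $\varphi_i-1$ hold, and $\varphi_i\psi_j=\delta_{ij}$. The functionals $\Lambda_{j,k}(w)=\widehat{w\psi_j}(k)$ are continuous on $\ell^p(\mathbb Z)$ and satisfy

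$$\Lambda_{j,k}(z^n\varphi_i)=\delta_{ij}\delta_{kn}\qquad(k,n\in\mathbb Z).$$

(a) Let $M=[\varphi_i:i\in I]$. The functionals $\Lambda_{j,0}$ vanish on $SM$ and are biorthogonal to the $\varphi_i$. So the $\varphi_i$, $i\in I$, are linearly independent modulo $SM$. If $I$ is finite, then $SM+\operatorname{span}\{\varphi_i:i\in I\}$ is closed and dense in $M$. The index is therefore exactly $|I|$.

(b) Let $w\in[\varphi_i]\cap[\varphi_j]$ with $i\neq j$. Write $w=\lim_\nu Q_\nu\varphi_i$ with $Q_\nu\in\mathcal P$. Since $w\in[\varphi_j]$, for every $k$ we have

$$\hat Q_\nu(k)=\Lambda_{i,k}(Q_\nu\varphi_i)\to\Lambda_{i,k}(w)=0.$$

Each Taylor coefficient of $Q_\nu\varphi_i$ is a fixed finite linear combination of the $\hat Q_\nu(k)$. Hence $w=0$.

(c) For $j\ne i$, the functional $\Lambda_{j,0}$ annihilates every $z^n\varphi_i$, $n\in\mathbb Z$. It equals $1$ at $\varphi_j\in\ell^p_A$. ∎

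**Proof of Theorem B.** We combine Proposition 4, for $b=0$, with the idea of Rota's model [Ro]. Define

$$J:\ell^p\to\ell^p_A,\quad J\xi=\sum\xi_if_i,\qquad\qquad G_k:\ell^p_A\to\ell^p,\quad G_kw=\big(\widehat{wg_j}(k)\big)_{j\ge1}.$$

By (3.3) and duality, $\|J\|\le3$ and $\|G_k\|\le3$. By (3.2), $G_kS^nJ=\delta_{kn}\,\mathrm{Id}$.

Let $\pi:E\to Y$ be the quotient map, where $E$ is a closed subspace of $\ell^p$. Let $M$ be the invariant subspace generated by $JE$. Then $G_kM\subset E$ for all $k\ge0$. Since $\sum\|T^k\|<\infty$, the operator

$$\Pi=\sum_{k\ge0}T^k\pi G_k:M\to Y$$

is bounded. It satisfies $\Pi S^nJ\xi=T^n\pi\xi$ for $\xi\in E$ and $n\geq0$. Hence $\Pi$ is onto and $\Pi S=T\Pi$ on $M$.

The subspace $N=\ker\Pi$ is therefore invariant, and $\Pi$ induces an isomorphism $M/N\to Y$ that intertwines $S$ and $T$. ∎

## 5. Zero sets

The next lemma supplies a unit vector $U$ that is large on the support of a function close to $1$, and whose powers $U^{-2},U^{-3},\dots$ are negligible there.

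**Lemma 5.** *Let $R,\varepsilon>0$. There are $U\in\mathcal L$ and $\sigma\in C^\infty(\mathbb T)$ such that*

$$\|U\|_p=1,\qquad|U|>R\text{ on }\operatorname{supp}\sigma,\qquad\|\sigma-1\|_q<\varepsilon,\qquad\sum_{k\ge2}R^k\|\sigma U^{-k}\|_q<\varepsilon.$$

*Proof for $p>2$.* Take $\sigma=1$ and $U=n^{-1/p}P_n$. Put $\theta=1/2-1/p=1/q-1/2$. For large $n$ we have $n^\theta/2\le|U|\le2n^\theta$ on $\mathbb T$. Bernstein's inequality then gives $|U'/U|\le4n$.

Hölder's inequality with the weight $1+|j|/n$, followed by Parseval's identity, gives

$$\|\phi\|_q\le Cn^\theta\big(\|\phi\|_{\mathbb T}+n^{-1}\|\phi'\|_{\mathbb T}\big)\qquad(\phi\in C^1(\mathbb T)).$$

Thus $\|U^{-k}\|_q\le Cn^\theta(1+4k)(2n^{-\theta})^k$. The sum in the lemma is $O(n^{-\theta})$, so any large $n$ works. ∎

*Proof for $p<2$.* We first work on $\mathbb T^L$. Norms are still $\ell^r$ norms of Fourier coefficients, and they are multiplicative on tensor products. Put

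$$X(\zeta)=\zeta+\bar\zeta,\qquad\alpha=(2L)^{-1/p},\qquad\beta=(2L)^{-1/q},\qquad u=\alpha\sum_{j=1}^LX(z_j).$$

Then $u$ is real, $\|u\|_p=1$ and $2\alpha\beta=1/L$. For $x\in[3,4]$ consider the Riesz product

$$\rho_x=\prod_{j=1}^L\big(1+x\beta X(z_j)\big)=\sum_{l\ge0}x^le_l.$$

The $e_l$ do not depend on $x$. We have $e_0=1$ and $\|e_l\|_q^q=\binom LlL^{-l}\le1/l!$.

*Step 1: for fixed $x$, the norms $\|e^{it(u-x)}\rho_x\|_q$ are bounded uniformly in $t\in\mathbb R$ and large $L$.*

We have $e^{it(u-x)}\rho_x=w^{\otimes L}$, where

$$w=e^{it(\alpha X-x/L)}(1+x\beta X).$$

Assume $8\beta\le1$. Then $|w|=1+x\beta X$ has mean one. So the numbers $s_n=|\hat w(n)|^2$ lie in $[0,1]$. Their sum is $1+\gamma$, where $\gamma=2x^2\beta^2\le1$. We claim that

$$\|w\|_q^q=\sum_ns_n^{q/2}\le1+\gamma^{q/2}.$$

Let $s=\max s_n$. If $s<\gamma$, the sum is at most $\gamma^{q/2-1}(1+\gamma)\le1+\gamma^{q/2}$. If $s\ge\gamma$, it is at most $s^{q/2}+(1+\gamma-s)^{q/2}$. This is a convex function of $s\in[\gamma,1]$ that equals $1+\gamma^{q/2}$ at both endpoints.

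The claim follows. Since $\gamma^{q/2}=O(1/L)$, the norms $\|w^{\otimes L}\|_q$ are bounded.

*Step 2: for fixed $x$ and $t$, $\|e^{it(u-x)}\rho_x-\rho_x\|_q\to0$ as $L\to\infty$.*

Since $1<p<2$, we have $1/L=O(\alpha)$ and $\alpha^2=o(1/L)$. Taylor's formula gives

$$\hat w(0)=1+it(2x\alpha\beta-x/L)+O(\alpha^2)=1+o(1/L).$$

Hence $\hat w(0)^L\to1$. Write $w=\hat w(0)(1+\xi)$ and put $\xi_0=x\beta X$. Both $\xi$ and $\xi_0$ have mean zero, and

$$\|\xi-\xi_0\|_q\le\|\xi-\xi_0\|_2=O(\alpha),\qquad\|\xi\|_q,\ \|\xi_0\|_q\le C\beta.$$

Expand the tensor powers of $1+\xi$ and $1+\xi_0$ over subsets of $\{1,\dots,L\}$. Terms belonging to different subsets have disjoint spectra. Telescoping each difference of products, we obtain

$$\big\|(1+\xi)^{\otimes L}-(1+\xi_0)^{\otimes L}\big\|_q^q\le\sum_{l\ge1}\frac{L^l}{l!}\,l^q(C\beta)^{q(l-1)}\|\xi-\xi_0\|_q^q=O(L\alpha^q).$$

This tends to zero because $q>p$. Since $\|\rho_x\|_q$ is bounded, Step 2 follows.

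*Step 3: localization.* Fix $\chi\in C_c^\infty((2,5))$ with $\chi=1$ on $[3,4]$. For $k\ge0$ write

$$\chi_k(y):=y^{-k}\chi(y)=\int_{\mathbb R}\tilde\chi_k(t)e^{ity}\,dt.$$

Put $y_0=\min\operatorname{supp}\chi>2$. Two integrations by parts give $|\tilde\chi_k(t)|\le C(k+1)^2y_0^{-k}(1+t^2)^{-1}$. Hence $\sum_k2^k|\tilde\chi_k|$ is integrable. For $x\in[3,4]$,

$$\chi_k(u)\rho_x-x^{-k}\rho_x=\int_{\mathbb R}\tilde\chi_k(t)e^{itx}\big(e^{it(u-x)}\rho_x-\rho_x\big)\,dt.$$

Steps 1 and 2 and dominated convergence now give, for each such $x$,

$$\sum_{k\ge0}2^k\|\chi_k(u)\rho_x-x^{-k}\rho_x\|_q\to0\qquad(L\to\infty).\tag{5.1}$$

*Step 4: a signed average.* Let $\mathcal Y$ be the Banach space of arrays $(t_{kl})_{k,l\ge0}$ with norm $\sum_{k,l}2^k(l!)^{-1/q}|t_{kl}|$. The map $\Phi(x)=(x^{l-k})_{k,l}$ is holomorphic from $\{|x|>2\}$ into $\mathcal Y$. Its mean over the circle $|x|=3$ is the array $(\delta_{kl})$.

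By the identity theorem, a continuous functional that annihilates $\Phi([3,4])$ annihilates every value of $\Phi$, and hence this mean. So, given $\eta>0$, the Hahn–Banach theorem provides finitely many $x_s\in[3,4]$ and $c_s\in\mathbb C$ with

$$\Big\|\sum_sc_s\Phi(x_s)-(\delta_{kl})\Big\|_{\mathcal Y}<\eta.$$

These numbers do not depend on $L$. The bound $\|e_l\|_q\le(l!)^{-1/q}$ gives

$$\sum_{k\ge0}2^k\Big\|\sum_sc_sx_s^{-k}\rho_{x_s}-e_k\Big\|_q<\eta.$$

Put $\tau=\chi(u)\sum_sc_s\rho_{x_s}$. By (5.1), for large $L$,

$$\sum_{k\ge0}2^k\|\tau u^{-k}-e_k\|_q<2\eta.$$

Let $\kappa=2^{-1/(4q)}$, and assume that $1+2\eta\le\kappa^{-2}$. For $k\ge2$ we have $k!\ge2^{k/2}$, so

$$(k!)^{-1/q}+2\eta\,2^{-k}\le(1+2\eta)\kappa^{2k}\le\kappa^k.$$

We have thus obtained

$$u>2\text{ on }\operatorname{supp}\tau,\qquad\|\tau-1\|_q<2\eta,\qquad\|\tau u^{-k}\|_q\le\kappa^k\quad(k\ge2).$$

*Step 5: tensor powers and return to one variable.* Choose an integer $\nu$ with $2^\nu>R$ and $\sum_{k\ge2}(R\kappa^\nu)^k<\varepsilon$. Then choose $\eta$ in Step 4 so small that $(1+2\eta)^\nu-1<\varepsilon$. The functions $U_0=u^{\otimes\nu}$ and $\sigma_0=\tau^{\otimes\nu}$ have all four required properties on $\mathbb T^d$, where $d=\nu L$.

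For a function $\phi$ on $\mathbb T^d$ with $\|\phi\|_1<\infty$, put $\phi^{[n]}(z)=\phi(z,z^n,\dots,z^{n^{d-1}})$. The induced map of frequencies $\mathbb Z^d\to\mathbb Z$ is injective on any given finite set once $n$ is large. Hence

$$\|\phi^{[n]}\|_q\le\|\phi\|_1,\qquad\|\phi^{[n]}\|_q\to\|\phi\|_q,$$

and $\|U_0^{[n]}\|_p=1$ for large $n$. Moreover,

$$\|\sigma_0U_0^{-k}\|_1\le C\|\sigma_0U_0^{-k}\|_{C^d(\mathbb T^d)}\le C'k^d2^{-\nu k}\qquad(k\ge1).$$

Since $2^\nu>R$, dominated convergence applies to the sum over $k$. Therefore $U=U_0^{[n]}$ and $\sigma=\sigma_0^{[n]}$ work for large $n$. ∎

We also need a crude bound for division by a polynomial with few terms.

**Lemma 6.** *Let $F$ be a polynomial of degree $D$, with leading coefficient $c\neq0$ and at most $T$ nonzero coefficients. If $g=FQ$, where $\|g\|_p\le1$ and $Q$ is analytic in $\mathbb D$, then*

$$|\hat Q(k)|\le C_T|c|^{-1}(k+D+2)^{3T+1}.$$

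*Proof.* The constant $C_T$ may change from line to line. Put $n=k+D+2$ and let $|\zeta|=1-1/n$.

Consider the operator $\prod_\nu(z\frac d{dz}-\nu)$, where $\nu$ runs over the exponents smaller than $D$ that occur in $F$. It sends $F$ to $c\prod_\nu(D-\nu)\,z^D$, whose modulus at $\zeta$ is at least $|c|/4$. The operator has the form $\sum_{s<T}b_sz^s(d/dz)^s$ with $|b_s|\le C_Tn^T$. So for some $s<T$,

$$|F^{(s)}(\zeta)|\ge|c|\,n^{-T}/C_T.$$

The coefficient of $w^s$ in $F(\zeta+w/(2n))$ therefore has modulus at least $|c|n^{-2T}/C_T$. Mahler's inequality gives

$$\exp\int_{\mathbb T}\log\Big|F\Big(\zeta+\frac w{2n}\Big)\Big|\,dm(w)\ge|c|\,n^{-3T}/C_T.$$

On the same circle, $|g(z)|\le(1-|z|)^{-1}\le2n$. Since $\log|Q|$ is subharmonic, $|Q(\zeta)|\le C_T|c|^{-1}n^{3T+1}$. Cauchy's estimate on the circle $|\zeta|=1-1/n$ finishes the proof. ∎

**Proof of Theorem C.** For $j\ge0$ and $n\ge1$, let $\mathcal E_{j,n}$ be the set of $f\in\ell^p_A$ for which there exist $a,b\in\mathbb C$ and $g\in\ell^p_A$ with

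$$|a|,|b|\le n,\qquad\|g\|_p\le1,\qquad|\hat g(j)|\ge1/n,\qquad g\text{ divisible by }(f-a)(f-b).$$

The conclusion of the theorem holds exactly for the $f$ outside all these sets. By Baire's theorem, it suffices to show that each $\mathcal E_{j,n}$ is closed and has empty interior.

*The set is closed.* Let $f_\nu\to f$ with $f_\nu\in\mathcal E_{j,n}$. Constants belong to $\mathcal E_{j,n}$ (take $g=z^j$ and $a=b\ne f$), so assume that $f$ is nonconstant.

Pass to a subsequence along which $a_\nu\to a$, $b_\nu\to b$, and $g_\nu\to g$ weakly, hence locally uniformly. Then $\|g\|_p\le1$ and $|\hat g(j)|\ge1/n$. The analytic quotients $g_\nu/((f_\nu-a_\nu)(f_\nu-b_\nu))$ converge uniformly on every circle $|z|=r<1$ that contains no zero of $(f-a)(f-b)$. By the maximum principle, they converge locally uniformly in $\mathbb D$. So $g$ is divisible by $(f-a)(f-b)$.

*The set has empty interior.* Let $f_0\in\mathcal P$ and $\delta>0$. Put $B=(n+\|f_0\|_1)/\delta$. Take $U,\sigma$ from Lemma 5 with $R=2B$ and $\varepsilon=1/(3n)$, and let the spectrum of $U$ lie in $[-d,d]$. For large $N$ consider the polynomial

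$$f=f_0+\delta z^NU.$$

It satisfies $\|f-f_0\|_p=\delta$. We show that $f\notin\mathcal E_{j,n}$ when $N$ is large enough.

Let $|a|,|b|\le n$, and put

$$F=(f-a)(f-b),\qquad F_0=(f_0-a)(f_0-b).$$

The polynomials $\lambda_a=(a-f_0)/\delta$ and $\lambda_b=(b-f_0)/\delta$ have $\ell^1$ norm at most $B$. On $\operatorname{supp}\sigma$ we have $|U|>2B$, so $F\ne0$ there and

$$\frac{F_0}F=\frac{\lambda_a\lambda_b}{(z^NU-\lambda_a)(z^NU-\lambda_b)}=\sum_{s,t\ge1}\lambda_a^s\lambda_b^t\,(z^NU)^{-s-t}.$$

Only the powers $U^{-k}$ with $k\ge2$ occur. Consequently

$$\|\sigma F_0/F\|_q\le\sum_{k\ge2}(k-1)B^k\|\sigma U^{-k}\|_q<\varepsilon.\tag{5.2}$$

Now suppose that $g=FQ$ with $Q$ analytic and $\|g\|_p\le1$. Put

$$H=Q(F-F_0)=g-gF_0/F.$$

The polynomial $F-F_0$ vanishes at the origin to order at least $N-d$, and its $\ell^1$ norm is bounded independently of $N,a,b$. For large $N$, the polynomial $F$ has degree at most $2(N+d)$, a bounded number of terms, and a leading coefficient independent of $N,a,b$. By Lemma 6,

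$$\hat H(k)=0\quad(k<N-d),\qquad|\hat H(k)|\le Ck^C\quad(k\ge N-d),$$

with $C$ independent of $N,a,b,g$.

The function $\sigma$ is smooth and does not depend on $N$. We can therefore fix $N$ so large that, for all such $a,b,g$ and all $0<r<1$,

$$\Big|\int_{\mathbb T}H(rz)\sigma(z)z^{-j}\,dm\Big|\le\sum_{k\ge N-d}Ck^C|\hat\sigma(j-k)|<\varepsilon.\tag{5.3}$$

For $r$ close to $1$,

$$r^j\hat g(j)=\int_{\mathbb T}g(rz)\Big(1-\sigma(z)+\sigma(z)\frac{F_0(rz)}{F(rz)}\Big)z^{-j}\,dm+\int_{\mathbb T}H(rz)\sigma(z)z^{-j}\,dm.$$

Since $F\ne0$ on $\operatorname{supp}\sigma$, the function $\sigma(z)F_0(rz)/F(rz)$ tends to $\sigma F_0/F$ in $C^1(\mathbb T)$ as $r\to1$, and hence in $\ell^q$. Apply Hölder's inequality to the Fourier coefficients in the first integral and let $r\to1$. With (5.2) and (5.3), this gives

$$|\hat g(j)|\le\|1-\sigma\|_q+\|\sigma F_0/F\|_q+\varepsilon<3\varepsilon=1/n.$$

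Thus $f\notin\mathcal E_{j,n}$. Since polynomials are dense and $\delta$ is arbitrary, $\mathcal E_{j,n}$ has empty interior. ∎
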